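\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\CP{\mathbb{C}P}
\def\RP{\mathbb{R}P}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\Mhat{\widehat{M}}
\def\Ht{\widetilde{H}}
\def\rJ{\mathsf{J}}
\def\ri{\mathrm{i}}
\def\di{\partial}
\def\dibar{\bar{\partial}}
\def\II{\operatorname{II}}
\def\tr{\operatorname{tr}}
\def\ul#1{\underline{#1}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Austere Submanifolds in $\CP^n$ via Their Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ionel and Ivey's criterion for a submanifold
$M\subset\CP^n$ to have special Lagrangian normal bundle in the Stenzel
metric, by showing directly that this happens exactly when the cone over $M$
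is austere in Euclidean space. We also shorten their classification of
austere surfaces.
\end{abstract}

\maketitle

\section{Introduction}
One of the first sources of special Lagrangian submanifolds was the bundle
construction of Harvey and Lawson \cite{HL}. In a Calabi--Yau manifold with
K\"ahler form $\Omega$ and holomorphic volume form $\Theta$, a submanifold of
half the dimension is \emph{special Lagrangian with phase} $e^{\ri\phi}$ if
$\Omega$ and $\Im(e^{\ri\phi}\Theta)$ vanish on it. (It is then oriented and
calibrated by $\Re(e^{\ri\phi}\Theta)$.) Harvey and Lawson found that a
submanifold of $\R^m$ has special Lagrangian normal bundle in
$T\R^m=\C^m$ precisely when it is \emph{austere}, meaning that the spectrum of
each shape operator, with multiplicities, is symmetric about $0$.

The tangent bundle of a compact rank one symmetric space is also Calabi--Yau,
by work of Stenzel \cite{St}, so one may call a submanifold $M$ of such a space
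\emph{austere} if $NM$ is special Lagrangian with some phase. For spheres,
Karigiannis and Min-Oo \cite{KM} showed that this gives back the Euclidean
condition on shape operators. For $M\subset\CP^n$ of real dimension $k$, Ionel
and Ivey \cite[Theorem 4]{II} showed that it is equivalent to
\begin{equation}\label{cond}
H^{(2j+1)}=\cos^2\theta\,\Ht^{(2j-1)},\qquad 0\le j\le\lfloor k/2\rfloor,
\end{equation}
for all unit normals $\nu$. Here $H=\langle\II,\nu\rangle$ is the second
fundamental form in the direction $\nu$, the number $\cos\theta$ is the length
of the tangential part of $\rJ\nu$ (with $\rJ$ the complex structure), and
$\Ht$ is the restriction of $H$ to the tangent vectors orthogonal to $\rJ\nu$.
We write $H^{(m)}$ for the coefficient of $s^m$ in $\det(I+sH)$, that is, the
$m$th elementary symmetric function of the eigenvalues.

The proof in \cite{II}, the only one known to us, uses moving frames to
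differentiate the embedding of $NM$ in an affine chart. It then evaluates the
matrix of the Stenzel metric on pairs of tangent vectors, and expands a
$2n\times2n$ determinant in two cases. Ivey \cite[\S2]{Iv} later deduced from
\eqref{cond} that a hypersurface is austere if and only if its Hopf lift
$\Mhat\subset S^{2n+1}$ is austere, and judged an extension to higher
codimension unlikely.

In this paper we prove that equivalence directly, in every codimension, and
read off \eqref{cond} from it. The point is that $NM$ is the quotient by $\C^*$
of an open part of the flat Harvey--Lawson normal bundle of the cone over $M$,
and that passing to the quotient changes the phase only by a constant. No
components of the Stenzel metric have to be computed, and the constant rank
assumptions made in \cite{II} on the complex parts of $TM$ and $NM$ are not
needed. The paper is arranged as follows.
\begin{itemize}
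\item In section \ref{lagsect} we describe the quotient (Lemma \ref{quot}) and
show that $NM$ is Lagrangian (Proposition \ref{lag}).
\item In section \ref{ausect} we find the phase of $NM$ and obtain the
criterion (Theorem \ref{main}).
\item In section \ref{surfsect} we recover the classification of austere
surfaces in \cite{II} from a divisibility argument (Theorem \ref{surf}).
\end{itemize}

Two remarks, on sources and conventions, come first.
\begin{enumerate}
\item Several ingredients are borrowed. The determinant \eqref{flat} is Harvey
and Lawson's \cite[Theorem III.3.11]{HL}. Contracting a volume form with the
generators of a group action is the device of Goldstein \cite{Go} and Gross
\cite{Gr}. Arai and Baba \cite{AB} use the same primitive of $\Omega$ as we do,
to compute moment maps. The bordered matrix in \eqref{border} is standard for
Hopf lifts, and Ivey \cite{Iv} expands its characteristic polynomial for
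hypersurfaces. We derive each of these as needed, and use none of the results on
austere submanifolds quoted above.

\medskip
\item On $\C^{n+1}$ the dot product is complex bilinear, and
$\langle x,y\rangle=\Re(x\cdot\bar y)$. Let
$\pi:\C^{n+1}\setminus\{0\}\to\CP^n$ be the projection. A vector $\xi$ is
\emph{horizontal} at $x$ if $\xi\cdot\bar x=0$. As in \cite{II}, the metric on
$\CP^n$ makes $\pi$ a Riemannian submersion on the unit sphere. Submanifolds may
be immersed; our calculations are local, so we write them for embedded ones.
\end{enumerate}

\section{Normal Bundles as Quotients}\label{lagsect}

\subsection{The Stenzel Structure}
We first recall the definition of the ambient space; see \cite{Lee}, or the
summary in \cite[\S1.1]{AB}. Write points of
$\C^{2n+2}=\C^{n+1}\times\C^{n+1}$ as $(z;w)$, and let
$P(z;w)=(\pi(z),\pi(w))$. The complex structure on $T\CP^n$ comes from its
identification with
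$$\M=\{P(z;w)\mid z\cdot w\neq0\}\subset\CP^n\times\CP^n$$
by Sz\H{o}ke's diffeomorphism \cite{Sz}, which in the form used in \cite{II} is
\begin{equation}\label{Phi}
\Phi(d\pi_x\xi)=P\Bigl(x\cosh\mu+\ri\,\xi\,\frac{\sinh\mu}{\mu}\,;\;
\bar x\cosh\mu+\ri\,\bar\xi\,\frac{\sinh\mu}{\mu}\Bigr),
\qquad \mu=\frac{|\xi|}{|x|},
\end{equation}
for $\xi$ horizontal at $x$. The K\"ahler form is
$$\Omega=\ri\,\di\dibar f(\N),\qquad
\N=\frac{|z|^2|w|^2}{|z\cdot w|^2},\qquad f(\N)=2\sqrt{\N}.$$
In the coordinates $Z_a=z_a/z_0$, $W_a=w_a/w_0$, the complex Hessian of this
potential has determinant $|1+Z\cdot W|^{-2n-2}$ \cite{Lee}. Accordingly the
holomorphic volume form is, up to a constant factor that we ignore,
\begin{equation}\label{Theta}
\Theta=\frac{dZ_1\wedge\dots\wedge dZ_n\wedge dW_1\wedge\dots\wedge dW_n}
{(1+Z\cdot W)^{n+1}}.
\end{equation}

\subsection{Passing to the Cone}
Let $M\subset\CP^n$ be any submanifold of real dimension $k$. Its cone
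$C=\pi^{-1}(M)\subset\C^{n+1}=\R^{2n+2}$ has codimension $2n-k$, and its Hopf
lift is $\Mhat=C\cap S^{2n+1}$. For $x\in\C^{n+1}$ put $\ul x=(x;\bar x)$. The
real-linear map $x\mapsto\ul x$ exhibits $\C^{2n+2}$ as the complexification of
$\R^{2n+2}$. Thus
$$L=\{\,\ul x+\ri\,\ul y\mid x\in C,\ y\in N_xC,\ |y|<|x|\,\}$$
is an open part of the Harvey--Lawson normal bundle of $C$. On $L$ we have
$z=x+\ri y$ and $w=\bar x+\ri\bar y$. The vectors $x$ and $\ri x$ are tangent to
$C$, so $y$ is horizontal, and hence
\begin{equation}\label{norms}
z\cdot w=|x|^2-|y|^2>0,\qquad |z|^2=|w|^2=|x|^2+|y|^2 \qquad\text{on }L.
\end{equation}

\begin{lemma}\label{quot}
The map $P|_L$ is a submersion onto $\Phi(NM)$. The tangent spaces of its
fibers are spanned by $R=(z;w)$ and $K=(\ri z;-\ri w)$.
\end{lemma}

\begin{proof}
On horizontal vectors $d\pi_x$ is a homothety, so it maps $N_xC$ isomorphically
to $N_{\pi(x)}M$. Therefore $NM=NC/\C^*$, where $\lambda\in\C^*$ sends $(x,\xi)$
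to $(\lambda x,\lambda\xi)$. The substitution $y=(\tanh\mu/\mu)\,\xi$ gives a
diffeomorphism from $NC$ to $L$, and dividing the homogeneous coordinates in
\eqref{Phi} by $\cosh\mu$ gives $\Phi(d\pi_x\xi)=P(\ul x+\ri\,\ul y)$. So $P|_L$
is the quotient map. On $L$ the action reads
$(z;w)\mapsto(\lambda z;\bar\lambda w)$, and its generators are $R$ and $K$.
\end{proof}

\subsection{The Lagrangian Property}
The next statement is \cite[Proposition 1]{II}.

\begin{prop}\label{lag}
For every $M$, the submanifold $\Phi(NM)$ is Lagrangian.
\end{prop}

\begin{proof}
The form $\Omega$ is the exterior derivative of
$\Im\di f(\N)=\N f'(\N)\Im\di\log\N$. By Lemma \ref{quot}, it is enough to show
that
$$\di\log\N=\frac{\bar z\cdot dz}{|z|^2}+\frac{\bar w\cdot dw}{|w|^2}
-\frac{d(z\cdot w)}{z\cdot w}$$
is real on $L$. By \eqref{norms}, its imaginary part there is
$$\frac{\Im(\bar z\cdot dz+\bar w\cdot dw)}{|x|^2+|y|^2}
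=2\,\frac{\langle x,dy\rangle-\langle y,dx\rangle}{|x|^2+|y|^2}.$$
Now $\langle y,dx\rangle=0$ because $y$ is normal to $C$, and differentiating
$\langle x,y\rangle=0$ then gives $\langle x,dy\rangle=0$.
\end{proof}

\section{The Criterion for Austerity}\label{ausect}
We now compare $\Theta$ on $\Phi(NM)$ with the flat volume form
$$D=dz_0\wedge\dots\wedge dz_n\wedge dw_0\wedge\dots\wedge dw_n$$
on $L$. Write $a\sim b$ if $a$ is a nonzero real multiple of $b$. Let $A_y$ be
the shape operator of $C$ in the direction $y\in N_xC$. Thus $-A_yX$ is the
tangential part of the derivative along $X$ of any normal field extending $y$.

\begin{prop}\label{phase}
On any basis of the tangent space to $\Phi(NM)$ at $P(\ul x+\ri\,\ul y)$,
$$\Theta\sim\ri^{\,n-k}\det(I-\ri A_y).$$
\end{prop}

\begin{proof}
By Lemma \ref{quot}, the given basis has the form $P_*v_1,\dots,P_*v_{2n}$,
where $R,K,v_1,\dots,v_{2n}$ is a basis of the tangent space to $L$.
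Substituting $z_a=z_0Z_a$ and $w_a=w_0W_a$ in $D$ and using \eqref{Theta} gives
$$D=(-1)^n(z\cdot w)^{n+1}\,\frac{dz_0}{z_0}\wedge\frac{dw_0}{w_0}
\wedge P^*\Theta.$$
Since $P_*R=P_*K=0$, it follows that
\begin{equation}\label{contract}
D(R,K,\,\cdot\,,\dots,\cdot\,)=(-1)^{n+1}\,2\ri\,(z\cdot w)^{n+1}P^*\Theta,
\end{equation}
and by continuity this holds wherever $z\cdot w\ne0$, even if $z_0w_0=0$.

Another basis of the tangent space to $L$ consists of the vectors
$\ul X-\ri\,\ul{A_yX}$ and $\ri\,\ul\eta$, where $X$ runs through a basis of
$T_xC$ and $\eta$ through a basis of $N_xC$. The $X$'s and $\eta$'s together form
a real basis of $\C^{n+1}$. Comparing it with the standard real basis, we see
that on the vectors $\ul X,\ul\eta$ we have
$$D\sim\det\begin{pmatrix}I_{n+1}&I_{n+1}\\ \ri I_{n+1}&-\ri I_{n+1}
\end{pmatrix}=(-2\ri)^{n+1}.$$
As $D$ is complex multilinear and there are $2n-k$ vectors $\eta$, we get
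\begin{equation}\label{flat}
D(R,K,v_1,\dots,v_{2n})\sim\ri^{\,n+1}\,\ri^{\,2n-k}\det(I-\ri A_y).
\end{equation}
The result follows from \eqref{contract} and \eqref{flat}, since $z\cdot w>0$
on $L$.
\end{proof}

It remains to express the shape operator of $C$ in terms of $M$. Take
$x\in\Mhat$, and identify vectors at $p=\pi(x)$ with their horizontal lifts at
$x$, so that $\rJ$ is multiplication by $\ri$ and
$$N_xC=N_pM,\qquad T_xC=\R x\oplus\R\,\ri x\oplus T_pM.$$
Let $\nu$ be a unit normal, and let $r\in T_pM$ be the tangential part of
$\rJ\nu$, so $|r|=\cos\theta$. For real $t$, the vector $\nu$ is normal to $C$
at $e^tx$, and $e^{\ri t}\nu$ is normal to $C$ at $e^{\ri t}x$. Differentiating
gives $A_\nu x=0$ and $A_\nu(\ri x)=-r$. For $X,Y\in T_pM$ we have
$\langle A_\nu X,Y\rangle=H(X,Y)$, because in a Riemannian submersion the
covariant derivative of one horizontal lift along another projects to the
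covariant derivative in the base \cite{ON}. Hence
\begin{equation}\label{border}
A_\nu=\begin{pmatrix}0&0&0\\0&0&-r^T\\0&-r&H\end{pmatrix}.
\end{equation}
Choose an orthonormal basis of $T_pM$ in which $r=(\cos\theta,0,\dots,0)^T$.
Expanding along the second row and column gives
\begin{equation}\label{char}
\det(I+sA_\nu)=\det(I+sH)-s^2\cos^2\theta\,\det(I+s\Ht).
\end{equation}
This is all we need for the main theorem. The equivalence of (a) and (d) is
\cite[Theorem 4]{II}. In (b) and (c), austerity means that all shape operators
have symmetric spectrum.

\begin{thm}\label{main}
For a submanifold $M\subset\CP^n$ of real dimension $k$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $M$ is austere, that is, $NM$ is special Lagrangian with some phase
for the Stenzel metric;
\item[(b)] the cone $C$ is austere in $\R^{2n+2}$;
\item[(c)] the Hopf lift $\Mhat$ is austere in $S^{2n+1}$;
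\item[(d)] at each point of $M$, each unit normal $\nu$ satisfies
$$H^{(2j+1)}=\cos^2\theta\,\Ht^{(2j-1)},\qquad 0\le j\le\lfloor k/2\rfloor.$$
\end{enumerate}
When these hold, the phase is $\pm\ri^{\,n-k}$.
\end{thm}

\begin{proof}
By Propositions \ref{lag} and \ref{phase}, $NM$ is special Lagrangian with phase
$e^{\ri\phi}$ if and only if $e^{\ri\phi}\,\ri^{\,n-k}\det(I-\ri A_y)$ is real
throughout $L$. Taking $y=0$ forces $e^{\ri\phi}=\pm\ri^{\,n-k}$. So (a) says
that $\det(I-\ri\tau A_\nu)$ is real for all $x\in C$, all unit $\nu\in N_xC$
and all real $\tau$ with $|\tau|<|x|$. This holds exactly when every polynomial
$\det(I+sA_\nu)$ is even in $s$, which is (b).

Dilations preserve $C$, so (b) need only be tested at points of $\Mhat$. There
$A_\nu$ is the shape operator of $\Mhat$ in the sphere, extended by zero on
$\R x$. Thus (b) is equivalent to (c). Finally, the polynomial \eqref{char} has
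degree at most $k+1$, and its coefficient of $s^{2j+1}$ is
$H^{(2j+1)}-\cos^2\theta\,\Ht^{(2j-1)}$. Thus (b) is equivalent to (d).
\end{proof}

\begin{cor}[\cite{II}]\label{cor}
Austere submanifolds of $\CP^n$ are minimal, and complex submanifolds are
austere.
\end{cor}

\begin{proof}
The case $j=0$ of (d) is $\tr H=0$. On a complex submanifold $\cos\theta=0$, and
$H(\rJ X,\rJ Y)=-H(X,Y)$ shows that $H$ has symmetric spectrum.
\end{proof}

\section{Austere Surfaces}\label{surfsect}
We finish with the classification in \cite[\S4]{II}. Call a point $p$ of a
surface $M$ \emph{complex} if $T_pM$ is $\rJ$-invariant.

\begin{prop}\label{vanish}
On an austere surface in $\CP^n$, the second fundamental form vanishes at every
point that is not complex.
\end{prop}

\begin{proof}
At such a point $p$, let $r(\nu)$ be the tangential part of $\rJ\nu$. The linear
map $r:N_pM\to T_pM$ is onto. Indeed, a nonzero tangent vector $v$ orthogonal to
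its image would have $\rJ v$ tangent, making $p$ complex.

For $k=2$, condition (d) reads $\tr H=0$ and $|r|^2\tr\Ht=0$. Since
$|r|^2\tr H=H(r,r)+|r|^2\tr\Ht$, we get $H(r,r)=0$ for unit $\nu$, and so for all
$\nu$ by homogeneity. Identify the Euclidean plane $T_pM$ with $\C$. As $H$ is
trace-free, $H(v,v)=\Re(q(\nu)v^2)$ for some real-linear $q:N_pM\to\C$.
Therefore
$$q\,r^2+\bar q\,\bar r^{\,2}=0$$
in the ring of complex-valued polynomials on $N_pM$. Because $r$ is onto, the
linear forms $r$ and $\bar r$ are not proportional. By unique factorization,
$r^2$ divides the linear form $\bar q$, so $q=0$.
\end{proof}

\begin{thm}[\cite{II}]\label{surf}
The connected austere surfaces in $\CP^n$ are the holomorphic curves and the
open subsets of totally geodesic real projective planes
$\RP^2\subset\CP^2\subset\CP^n$, with $\CP^2$ a linear subspace.
\end{thm}

\begin{proof}
These surfaces are austere by Corollary \ref{cor} and condition (d).
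Conversely, let $M$ be a connected austere surface. The smooth function
$\kappa=\langle\rJ e_1,e_2\rangle^2$ does not depend on the orthonormal tangent
frame $e_1,e_2$. The complex points are those where $\kappa$ takes its largest
possible value $1$, so $d\kappa=0$ there. At the other points $d\kappa=0$ as
well, since $\II=0$ and $\rJ$ is parallel. So $\kappa$ is constant. If
$\kappa=1$, then $M$ is a holomorphic curve.

Otherwise $M$ has no complex points, and it is totally geodesic by Proposition
\ref{vanish}. By the Codazzi equation, the vector
$$R^{\CP^n}(e_1,e_2)e_2=e_1+3\langle e_1,\rJ e_2\rangle\,\rJ e_2$$
is tangent to $M$. Since $\rJ e_2$ is not tangent, $\kappa=0$. A point
$x\in\Mhat$ and the horizontal lifts of $e_1,e_2$ at $x$ are then orthonormal
for the Hermitian product, so their real span projects to a totally geodesic
$\RP^2$ tangent to $M$ at $\pi(x)$. Being connected and totally geodesic, $M$ is
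an open subset of this $\RP^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Arai, K. Baba, \emph{Special Lagrangian submanifolds and
cohomogeneity one actions on the complex projective space}, arXiv:1705.04443.

\bibitem{Go} E. Goldstein, \emph{Calibrated fibrations on noncompact manifolds
via group actions}, Duke Math. J. 110 (2001), 309--343.

\bibitem{Gr} M. Gross, \emph{Examples of special Lagrangian fibrations},
arXiv:math/0012002.

\bibitem{HL} R. Harvey, H. B. Lawson, \emph{Calibrated geometries},
Acta Math. 148 (1982), 47--157.

\bibitem{II} M. Ionel, T. A. Ivey, \emph{Austere submanifolds in $\CP^n$},
arXiv:1402.5334.

\bibitem{Iv} T. A. Ivey, \emph{Stark hypersurfaces in complex projective
space}, arXiv:1508.03618.

\bibitem{KM} S. Karigiannis, M. Min-Oo, \emph{Calibrated subbundles in
noncompact manifolds of special holonomy}, Ann. Global Anal. Geom. 28 (2005),
371--394.

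\bibitem{Lee} T.-C. Lee, \emph{Complete Ricci flat K\"ahler metric on $M_I^n$,
$M_{II}^{2n}$, $M_{III}^{4n}$}, Pacific J. Math. 185 (1998), 315--326.

\bibitem{ON} B. O'Neill, \emph{The fundamental equations of a submersion},
Michigan Math. J. 13 (1966), 459--469.

\bibitem{St} M. Stenzel, \emph{Ricci-flat metrics on the complexification of a
compact rank one symmetric space}, Manuscripta Math. 80 (1993), 151--163.

\bibitem{Sz} R. Sz\H{o}ke, \emph{Complex structures on tangent bundles of
Riemannian manifolds}, Math. Ann. 291 (1991), 409--428.

\end{thebibliography}
\end{document}
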